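\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NE}{\overline{NE}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{\bf The cone angles of negative K\"ahler-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~Di Cerbo and L.~F.~Di Cerbo found uniform ranges of cone angles for
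negative K\"ahler-Einstein metrics on an $n$-dimensional simple normal
crossing pair, assuming that such metrics exist for all angles near $0$
or for all angles near $2\pi$. We remove this assumption. If a metric
exists for a single angle $2\pi(1-\alpha)$, then metrics exist for an
interval of values of $\alpha$ of length $\frac{1}{n^2(n+1)}$ when
$n\geq3$, and $\frac{1}{21}$ when $n=2$. These constants are optimal.
More generally, we determine all the sets of angles which occur in
dimension $n$, also when $k$ angles vary independently. Finally, we show
that for independent angles no bound in terms of $n$ alone is possible,
and that the best bound is doubly exponential in $k$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq2$ and
let $D\subset X$ be a reduced simple normal crossing divisor. Following
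G.~Tian \cite{Tian}, one looks for K\"ahler-Einstein metrics on
$X\setminus D$ with cone angle $2\pi(1-\alpha)$ along $D$, where
$\alpha\in(0,1)$. In the negative case such a metric exists exactly when
$K_X+\alpha D$ is ample, see \cite{CGP}, \cite{JMR}, \cite{GP}. We write
$\A(X,D)\subseteq(0,1)$ for the set of these $\alpha$.

G.~Di Cerbo and L.~F.~Di Cerbo \cite{DD} asked for a description of this
set, and they studied it at the two ends of $(0,1)$. By their main
theorem, if $\A(X,D)$ contains every $\alpha$ close to $1$, then it
contains $(\frac{n+1}{n+2},1)$. If instead it contains every $\alpha$
close to $0$ and $X$ is of general type, they show that it contains
$(0,\frac{1}{2n+1})$. In general $\A(X,D)$ stays away from both ends, and
two problems remain.

\begin{itemize}
\item Decide whether one K\"ahler-Einstein metric already forces a
uniform range of angles, and find the best range.
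\item List the sets $\A(X,D)$ which occur in a given dimension.
\end{itemize}

We solve both. Set
\[
\delta_2=\frac1{21},\qquad \delta_n=\frac{1}{n^2(n+1)}\quad\text{for }n\geq3.
\]

\begin{theorem}\label{th1}
For a pair $(X,D)$ of dimension $n\geq2$ as above, these conditions are
equivalent.
\begin{enumerate}
\item There is a negative K\"ahler-Einstein metric with cone angle
$2\pi(1-\alpha)$ along $D$ for at least one $\alpha\in(0,1)$.
\item There is such a metric for every $\alpha$ in an open interval of
length $\delta_n$.
\item $K_X+D$ is big, and for some $\alpha\in(0,1)$ we have
$(K_X+\alpha D)\cdot C>0$ for all curves $C\subset X$.
\end{enumerate}
For every $n$ there is a pair, with $D$ smooth, for which $\A(X,D)$ has
length exactly $\delta_n$.
\end{theorem}

The constant comes from the complete list of intervals. Fractions are
taken in lowest terms, and the numerator of $0$ is $0$.

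\begin{theorem}\label{th2}
For $n\geq2$ and $0\leq a<b\leq1$, these conditions are equivalent.
\begin{enumerate}
\item $(a,b)=\A(X,D)$ for some pair of dimension $n$.
\item $a$ and $b$ are rational, and the numerators $p$ of $a$ and $q$ of
$1-b$ satisfy
\[
p\leq n-1,\ q\leq n,\qquad\text{or}\qquad p=n,\ q\leq2,
\qquad\text{or}\qquad p=n+1,\ q=0.
\]
\end{enumerate}
\end{theorem}

For $b=1$ this recovers the range $(\frac{n+1}{n+2},1)$ of \cite{DD}. For
$a=0$ it shows that the optimal replacement for $\frac1{2n+1}$ is
$\frac1{n+1}$.

Tian's definition allows different angles along different components.
Thus, fix a decomposition $D=D_1+\dots+D_k$, in which each $D_i$ is a sum
of components of $D$, possibly empty. Now $\A(X,D)\subseteq(0,1)^k$ is
the set of $\alpha$ for which there is a negative K\"ahler-Einstein metric
with angle $2\pi(1-\alpha_i)$ along $D_i$. The setting of \cite{DD} is
$k=1$. By an \emph{inequality of type $(s,\ell)$} we mean an inequality
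\begin{equation}\label{ineq}
\sum_{i\in S}m_i(1-\alpha_i)+\sum_{i\notin S}m_i\alpha_i>\ell,
\end{equation}
where $S\subseteq\{1,\dots,k\}$ has $s$ elements, $\ell\geq1$ and
$m_i\geq0$ are integers, and $m_i\geq1$ for $i\in S$.

\begin{theorem}\label{th3}
Let $n\geq2$ and $k\geq1$. A nonempty set $P\subseteq(0,1)^k$ equals
$\A(X,D)$ for some pair of dimension $n$ if and only if it is defined in
$(0,1)^k$ by one of the following systems.
\begin{enumerate}
\item[(a)] Finitely many inequalities, each of type $(0,\ell)$ with
$\ell\leq n-1$, or of type $(s,\ell)$ with $s\geq1$ and
$2\leq\ell\leq n+1-s$.
\item[(b)] One inequality of type $(0,n)$ and one of type $(s,2)$ with
$0\leq s\leq n-1$, where the first has $m_i\geq1$ for every $i$ in the
set $S$ of the second.
\item[(c)] One inequality of type $(0,n+1)$.
\end{enumerate}
In case {\rm(a)} one can take $X$ of general type and the $D_i$ smooth.
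If moreover the types $(1,n-1)$ and $(1,n)$ do not appear, one can take
the $D_i$ irreducible.
\end{theorem}

One might hope that Theorem \ref{th1} extends to independent angles with
a constant depending on $n$ only. This fails in every dimension. Cubes
below are open, with sides parallel to the axes.

\begin{theorem}\label{th4}
Let $n\geq2$ and $k\geq1$.
\begin{enumerate}
\item In dimension $n$, every nonempty $\A(X,D)\subseteq(0,1)^k$ contains
a cube of side
\[
\bigl(2(n+1)(k+1)\bigr)^{-3\cdot2^k}.
\]
\item In dimension $n$, some nonempty $\A(X,D)\subseteq(0,1)^k$ contains
no cube of side larger than
\[
(n+1)^{-2^{\,k-\lceil k/n\rceil}}.
\]
\end{enumerate}
\end{theorem}

For $k\leq n$ the logarithms of these two bounds agree up to an absolute
factor. We do not find the exact constant when $k\geq2$. We also do not
give the full list of sets when all the $D_i$ are required to be
irreducible, although Proposition \ref{irreducible} gives the optimal
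form of Theorem \ref{th1} for irreducible $D$ and $n\geq5$.

Let us compare these results with earlier work. The use of lengths of
extremal rays to control cone angles comes from \cite{DD}. Since then,
Jovinelly-Lehmann-Riedl \cite{JLR} have proved the optimal length bound
for log-canonical pairs. Inserted in the argument of \cite{DD}, their
Theorem 1.3 improves $\frac1{2n+1}$ to $\frac1{n+2}$, and their Theorem
1.2 improves it to $\frac1{n+1}$. We therefore do not count that lower
bound as new. Sets such as $\A(X,D)$ were introduced by Rubinstein
\cite{Rub} as bodies of ample angles, and their anticanonical counterparts
are rational polytopes by \cite{CMR}. That the nef boundaries with given
support form a rational polytope is due to Shokurov, see
\cite[Proposition 3.2]{Bir}, and see \cite{Xie} for the uniformity of
such polytopes around a fixed boundary. To our knowledge, the list of the
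polytopes which occur and the bounds on their size in Theorems \ref{th1}
and \ref{th4} are new.

The restrictions in Theorem \ref{th3} come from Mori theory on the strata
of $D$. For the converse we attach a projective bundle to each
inequality, and combine these bundles in a complete intersection inside
their product. Theorem \ref{th4} adapts a Diophantine argument used by
Hensley \cite{Hen} and Lagarias-Ziegler \cite{LZ} for lattice polytopes.

Sections \ref{KE} and \ref{Mori} contain the analytic and algebraic
results which we quote. Theorem \ref{th3} is proved in Section
\ref{Pairs}, Theorems \ref{th1} and \ref{th2} in Section \ref{Single},
and Theorem \ref{th4} in Section \ref{Independent}.

\section{K\"ahler-Einstein metrics with cone-edge singularities}\label{KE}

From now on a \emph{pair} is a smooth projective variety $X$ of dimension
$n\geq2$ with a reduced simple normal crossing divisor
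$D=D_1+\dots+D_k$, decomposed as in the Introduction. For
$\alpha\in[0,1]^k$ put $\Delta_\alpha=\sum\alpha_iD_i$.

\begin{definition}[Tian \cite{Tian}]
Let $\alpha\in(0,1)^k$. In local coordinates write
$\Delta_\alpha=\sum_{j\leq r}a_j\{z_j=0\}$. A K\"ahler metric $\omega$ on
$X\setminus D$ has cone angle $2\pi(1-\alpha_i)$ along $D_i$ if near each
point of $D$ it is quasi-isometric to
\[
\sqrt{-1}\sum_{j\leq r}|z_j|^{-2a_j}dz_j\wedge d\bar z_j
+\sqrt{-1}\sum_{j>r}dz_j\wedge d\bar z_j .
\]
It is a negative K\"ahler-Einstein metric if in addition
$\operatorname{Ric}_\omega-[\Delta_\alpha]=-\omega$ as currents on $X$.
\end{definition}

The next statement is the only analytic input of this paper.

\begin{theorem}\label{analytic}
A point $\alpha\in(0,1)^k$ lies in $\A(X,D)$ if and only if the
$\rr$-divisor $K_X+\Delta_\alpha$ is ample.
\end{theorem}

For the necessity see \cite[Section 2]{DD} and \cite{DiC}. Existence was
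proved in \cite{JMR} for a smooth divisor and in \cite{CGP} for
$\alpha_i\geq\frac12$. For the general case see \cite{GP}.

\section{Some theorems from Mori theory}\label{Mori}

We use the language of \cite{KM}. For $\alpha\in(0,1)^k$ the pair
$(X,\Delta_\alpha)$ is klt. A divisor is \emph{strictly nef} if it has
positive degree on every curve, and \emph{free} if its linear system has
no base points. We need the following parts of
\cite[Theorems 3.3 and 3.7]{KM}.

\begin{theorem}[Cone and base point free theorems]\label{cone}
Let $(Y,\Delta)$ be a projective klt pair, with $\Delta$ an effective
$\qq$-divisor.
\begin{enumerate}
\item $\NE(Y)$ is the sum of $\NE(Y)_{K_Y+\Delta\geq0}$ and of the
$(K_Y+\Delta)$-negative extremal rays. Each such ray $R$ is spanned by a
rational curve. There is a morphism with connected fibers onto a normal
projective variety which contracts exactly the curves in $R$, and it
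lowers the Picard number by one.
\item If $K_Y+\Delta$ is big and nef, it is semi-ample. Hence, if it is
big and strictly nef, it is ample.
\end{enumerate}
\end{theorem}

Let $Y$ be smooth and projective, and let $R$ be a $K_Y$-negative
extremal ray. Its \emph{length} $l(R)$ is the minimum of $-K_Y\cdot C$
over the rational curves $C$ in $R$. For the next result see \cite{Ion}
and \cite[Theorem 1.1]{Wis}.

\begin{theorem}[Ionescu-Wi\'sniewski]\label{IW}
Let $E$ be the union of the curves in $R$, and let $F$ be a positive
dimensional fiber of the contraction of $R$. Then
\[
\dim E+\dim F\geq\dim Y+l(R)-1.
\]
\end{theorem}

\begin{corollary}\label{long}
We have $l(R)\leq\dim F+1$. If $l(R)\geq\dim Y$, then the image of the
contraction of $R$ has dimension at most $\dim Y+1-l(R)$.
\end{corollary}

\begin{proof}
The first claim holds because $\dim E\leq\dim Y$. If $l(R)\geq\dim Y$,
then $2\dim E\geq2\dim Y-1$, so $E=Y$. The first claim then applies to
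the general fiber.
\end{proof}

We also recall that $l(R)=\dim Y+1$ forces $Y$ to be a projective space,
by Cho-Miyaoka-Shepherd-Barron \cite{CMSB}. This is used only in
Corollary \ref{vertex} and its consequences.

Our examples are built from split projective bundles. Let $B$ be a smooth
projective variety of positive dimension with a very ample divisor $h$.
Let $I$ be a nonempty finite set, and let $e_i\geq0$ be integers for
$i\in I$. Consider the bundle of rank one quotients
\[
V=\pp\Bigl(\oo_B\oplus\bigoplus_{i\in I}\oo_B(e_ih)\Bigr),
\]
with tautological class $\xi$. The pull-back of $h$ is again called $h$.
The summands define smooth divisors $Z_i\in|\xi-e_ih|$ for $i\in I$. They
cross normally, and their intersection is a section $\Sigma\cong B$ on
which $\xi$ is trivial.

\begin{fact}\label{bundle}
The divisors $\xi$ and $h$ are free, and the following hold.
\begin{enumerate}
\item $K_V=-(|I|+1)\xi+K_B+(\sum e_i)h$.
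\item For real $x,y$, the class $x\xi+yh$ is ample if and only if
$x,y>0$.
\item Suppose all $e_i$ are positive. Then $\xi$ is big, and for integers
$M\geq m\geq0$ the system $|M\xi-mh|$ has no base points outside
$\Sigma$.
\end{enumerate}
\end{fact}

\begin{proof}
The vector bundle is globally generated, and (1) is the usual formula for
the canonical class. Since $\xi+h$ is ample and $\xi,h$ are nef, the
condition in (2) is sufficient. Restriction to a fiber and to $\Sigma$
shows that it is necessary. For (3), note that
$2\xi\sim Z_i+(\xi+e_ih)$, and that $|M\xi-mh|$ contains
$MZ_i+|(Me_i-m)h|$ for each $i\in I$.
\end{proof}

\section{Positivity for simple normal crossing pairs}\label{Pairs}

By Theorem \ref{analytic}, our classification problem takes the following
form.

\begin{question}
Which subsets of $(0,1)^k$ are the ample locus of
$\alpha\mapsto K_X+\Delta_\alpha$ for a pair of dimension $n$?
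\end{question}

For a curve $C\subset X$ put
$\lambda_C(\alpha)=(K_X+\Delta_\alpha)\cdot C$. Let
$S=\{i\mid D_i\cdot C<0\}$ and $D_S=\sum_{i\in S}D_i$. With
$m_i=|D_i\cdot C|$ and $\ell=-(K_X+D_S)\cdot C$ we have
\begin{equation}\label{lambda}
\lambda_C(\alpha)=\sum_{i\in S}m_i(1-\alpha_i)
+\sum_{i\notin S}m_i\alpha_i-\ell .
\end{equation}
In particular, the minimum of $\lambda_C$ on $[0,1]^k$ is $-\ell$.

\begin{definition}
An extremal ray $R$ of $\NE(X)$ is \emph{active} if
$(K_X+\Delta_\alpha)\cdot R<0$ for some $\alpha\in(0,1)^k$.
\end{definition}

Here $\alpha$ may be taken rational, so an active ray contains a curve by
Theorem \ref{cone}. For any such curve $\ell\geq1$, and $\lambda_C>0$ is
an inequality of type $(|S|,\ell)$. To bound $\ell$ we use the familiar
device of adjunction to a stratum.

\begin{lemma}\label{ray}
Let $R$ be an active ray and $S=\{i\mid D_i\cdot R<0\}$. There are a
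smooth subvariety $Y\subseteq X$ with $1\leq\dim Y\leq n-|S|$, a
$K_Y$-negative extremal ray $R_Y$ of $\NE(Y)$ mapping onto $R$, and a
curve $C$ in $R_Y$, such that $\lambda_C>0$ has type $(|S|,\ell)$ with
\[
\ell\leq l(R_Y)\leq n+1-|S|.
\]
If $S=\emptyset$, then $Y=X$ and $\ell=l(R)$. If $D_S$ is irreducible,
then $Y=D_S$.
\end{lemma}

\begin{proof}
Let $T$ be the sum of the components of $D_S$ which are negative on $R$.
It has at least $|S|$ components, and $(D_S-T)\cdot R\geq0$. Choose a
curve $C_0$ in $R$. It lies in every component of $T$. Let $Y$ be the
connected component of their intersection which contains $C_0$, with
$Y=X$ if $S=\emptyset$. Then $Y$ is smooth and $K_Y=(K_X+T)|_Y$. Hence
every curve $C\subseteq Y$ with class in $R$ satisfies
\begin{equation}\label{adj}
K_Y\cdot C\leq(K_X+D_S)\cdot C<0.
\end{equation}
Decompose the class of $C_0$ by the cone theorem on $Y$. By \eqref{adj},
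some nonzero summand lies in a $K_Y$-negative extremal ray $R_Y$. All the
summands push forward to $\NE(X)$, and nonzero summands stay nonzero since
they have positive degree. As $R$ is extremal, $R_Y$ maps onto $R$. Take
a rational curve $C$ in $R_Y$ with $-K_Y\cdot C=l(R_Y)$, and apply
\eqref{adj} and Corollary \ref{long}.
\end{proof}

For each active ray $R$ we fix such a curve $C$, and we write $\lambda_R$,
$S_R$, $\ell_R$ for the corresponding data. Define
\[
Q(X,D)=\{\alpha\in(0,1)^k\mid\lambda_R(\alpha)>0
\text{ for all active rays }R\}.
\]

\begin{proposition}\label{criterion}
Finitely many of the inequalities $\lambda_R>0$ suffice to define
$Q(X,D)$, and $K_X+\Delta_\alpha$ is nef for $\alpha\in Q(X,D)$. The set
$\A(X,D)$ is nonempty if and only if $K_X+D$ is big and
$K_X+\Delta_\alpha$ is strictly nef for some $\alpha\in(0,1)^k$. In that
case $\A(X,D)=Q(X,D)$.
\end{proposition}

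\begin{proof}
Write $Q=Q(X,D)$. By Lemma \ref{ray} there are finitely many
possibilities for $(S_R,\ell_R)$. For fixed $(S,\ell)$, the inequality
\eqref{ineq} gets weaker when the $m_i$ increase. A subset of
$\zz_{\geq0}^k$ has finitely many minimal elements, by Dickson's lemma.
So finitely many inequalities suffice, and $Q$ is open. For $\alpha\in Q$
the divisor $K_X+\Delta_\alpha$ is nonnegative on every extremal ray of
$\NE(X)$, hence nef.

If $K_X+\Delta_\alpha$ is ample, then it is strictly nef and $K_X+D$ is
big. Conversely, assume that these two conditions hold. Then
$Q\neq\emptyset$, and no $\lambda_C$ vanishes identically. Each
$\lambda_C$ is affine and nonnegative on the open set $Q$, so it is
positive there. Take a rational point $\beta\in Q$ and write
$\beta=(1-t)\beta'+t(1,\dots,1)$ with $\beta'\in Q$ and $t>0$ small. This
shows that $K_X+\Delta_\beta$ is big. It is also strictly nef, so it is
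ample by Theorem \ref{cone}.

Finally, $\A(X,D)\subseteq Q$, and every point of $Q$ can be written as
$(1-t)\gamma+t\beta$ with $\gamma\in Q$ and $t>0$ small. The sum of a nef
and an ample divisor is ample, so $Q\subseteq\A(X,D)$.
\end{proof}

\begin{proposition}\label{necessary}
If $\A(X,D)$ is nonempty, then it is defined by one of the systems
{\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem \ref{th3}.
\end{proposition}

\begin{proof}
Multiplication by two turns an inequality of type $(s,1)$ into one of
type $(s,2)$, and Lemma \ref{ray} gives $|S_R|\leq n-1$. So Lemma
\ref{ray} and Proposition \ref{criterion} yield a system (a), unless some
active ray $R$ has $S_R=\emptyset$ and $\ell_R=l(R)\geq n$. Suppose that
this happens, and let $\phi$ be the contraction of $R$. By Corollary
\ref{long}, the image of $\phi$ is a point or a curve, and it is a point
if $\ell_R=n+1$. In particular the Picard number of $X$ is at most two.

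If $R$ is the only active ray, then $\A(X,D)$ is defined by
$\sum m_i\alpha_i>\ell_R$. For $\ell_R=n+1$ this is (c). For $\ell_R=n$
we get (b) by adding the redundant inequality $\sum m_i\alpha_i>2$.

Otherwise $\phi$ maps onto a curve, $\ell_R=n$, and the second extremal
ray $R'$ of $\NE(X)$ is active. Let $Y$ and $R'_Y$ be given by Lemma
\ref{ray}, and let $F$ be a positive dimensional fiber of the contraction
of $R'_Y$. All curves in $F$ lie in $R'$, so $\phi$ is finite on $F$ and
$\dim F=1$. By Corollary \ref{long} we get $\ell_{R'}\leq2$. Thus, after
doubling if needed, $\lambda_{R'}>0$ has type $(s,2)$ with $s\leq n-1$.

It remains to check that $D_i\cdot R>0$ for $i\in S_{R'}$. If not, then
$D_i\cdot R=0$, and the effective divisor $D_i$ is numerically a
nonnegative multiple of a fiber of $\phi$. It is then nef, which
contradicts $D_i\cdot R'<0$.
\end{proof}

We turn to the construction of pairs. Say that effective divisors
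$G_1,\dots,G_k$ on a smooth variety are \emph{transverse} at a point if
the local equations of those passing through it have linearly independent
differentials there. If this holds at every point, then the $G_i$ are
smooth and their sum is a reduced simple normal crossing divisor.

\begin{example}\label{exc}
For a system (c), take $X=\pp^n$ and general hypersurfaces $D_i$ of
degree $m_i$.

For a system (b), write the inequalities as $\sum m_i\alpha_i>n$ and
$\lambda'>0$, where $\lambda'$ has the form \eqref{lambda} with set $S$,
coefficients $m'_i$ and $\ell=2$. In Fact \ref{bundle} take $B=\pp^1$ and
a set $I\supseteq S$ with $n-1$ elements. Put $e_i=m_i'$ on $S$ and
$e_i=0$ on $I\setminus S$, and let $X=V$. For $i\in S$ let $D_i$ be the
sum of $Z_i$ and a general member of $|(m_i-1)\xi|$. For $i\notin S$ let
$D_i$ be general in $|m_i\xi+m_i'h|$. By Bertini's theorem $(X,D)$ is a
pair, and
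\[
K_X+\Delta_\alpha\equiv\Bigl(\sum m_i\alpha_i-n\Bigr)\xi+\lambda'(\alpha)h .
\]
By Fact \ref{bundle}, this is ample exactly when both inequalities hold.
\end{example}

In case (a), arbitrarily many inequalities must be imposed on one variety
of dimension $n$. We first treat them one at a time.

\begin{lemma}\label{block}
Let $\lambda>0$ be one of the inequalities allowed in {\rm(a)}, with
$\lambda$ written as in \eqref{lambda}, and let $M>\max m_i$ be an
integer. There is an $n$-dimensional bundle $V$ as in Fact \ref{bundle},
with all $e_i>0$, such that the classes
\[
L_i=M\xi-m_ih\quad(i\in S),\qquad L_i=M\xi+m_ih\quad(i\notin S)
\]
satisfy
\begin{equation}\label{blockeq}
K_V+\sum\alpha_iL_i=\lambda(\alpha)h+\Bigl(M\sum\alpha_i-|I|-1\Bigr)\xi .
\end{equation}
There are members $G_i\in|L_i|$ which are transverse along $\Sigma$. If
$S\neq\emptyset$ and the type is not $(1,n-1)$ or $(1,n)$, then $\Sigma$
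has codimension at least two.
\end{lemma}

\begin{proof}
Put $e_i=m_i$ for $i\in S$. If $|S|\geq2$, or if $|S|=1$ and
$\ell\geq n-1$, take $I=S$ and $r=\ell$. In the remaining cases take
$I=S\cup\{0\}$, $e_0=1$ and $r=\ell+1$. The conditions in (a) give
$2\leq r\leq n+1-|I|$. Let $B\subset\pp^{n+1-|I|}$ be a smooth
hypersurface of degree $n+2-|I|-r$, with hyperplane class $h$. Then
$\dim B=n-|I|\geq1$ and $K_B=-rh$. In all cases
\[
K_V=-(|I|+1)\xi+\Bigl(\sum_{i\in S}m_i-\ell\Bigr)h,
\]
which gives \eqref{blockeq}. For $i\in S$, let $G_i$ be the sum of $Z_i$
and a member of $|(M-1)\xi|$ disjoint from $\Sigma$. For $i\notin S$, take
$G_i$ general in the free system $|L_i|$. These divisors are transverse
along $\Sigma$ by Bertini's theorem. The last claim holds because $\Sigma$
has codimension $|I|$.
\end{proof}

\begin{proposition}\label{realize}
Let $P\subseteq(0,1)^k$ be defined by a system
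$\lambda_1>0,\dots,\lambda_N>0$ as in {\rm(a)}. Then $P=\A(X,D)$ for a
pair of dimension $n$, with $X$ of general type and the $D_i$ smooth. If
the types $(1,n-1)$ and $(1,n)$ do not appear, the $D_i$ can be taken
irreducible.
\end{proposition}

\begin{proof}
Fix a positive integer $M$ larger than all the coefficients $m_i$ in the
system. Apply Lemma \ref{block} to each $\lambda_j$, and mark the
resulting objects with an index $j$. Let
\[
W=\pp^{n+1}\times V_1\times\dots\times V_N,\qquad c=\dim W-n=nN+1 .
\]
We omit pull-backs from the notation. With $H_0$ the hyperplane class of
$\pp^{n+1}$, put
\[
H=H_0+\sum_j\xi_j,\qquad L_i=MH_0+\sum_jL_{ij}.
\]
The divisor $H$ is free and big. Let $d=2n+3$, and let $X$ be the
intersection of $c$ general members of $|dH|$. By Bertini's theorems $X$
is smooth and irreducible of dimension $n$. Moreover $H|_X$ is big, since
$H^n\cdot X=d^cH^{\dim W}>0$.

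\emph{Step 1: $X$ contains copies of each $\Sigma_j$.} Write
$W=V_j\times U_j$ and $W_j=\Sigma_j\times U_j$, so that $\dim U_j=c$.
Since $\xi_j$ is trivial on $\Sigma_j$, the restriction of $|dH|$ to $W_j$
is the pull-back of a free and big linear system on $U_j$. Therefore
\[
X\cap W_j=\Sigma_j\times\Lambda_j ,
\]
where $\Lambda_j\subset U_j$ is finite and nonempty. For general $X$, the
set $\Lambda_j$ avoids any proper closed subset of $U_j$ given in advance.
Let $E=\bigcup_j(X\cap W_j)$, a proper closed subset of $X$.

\emph{Step 2: the divisors.} Before choosing $X$, fix
$G_{i0}\in|MH_0|$ and put $G_i=G_{i0}+\sum_{j\geq1}G_{ij}\in|L_i|$. Let
$W^\circ\subseteq W$ be the open set where $G_1,\dots,G_k$ are transverse.
By Lemma \ref{block}, it contains $\Sigma_j\times\{u\}$ whenever
$u\in U_j$ lies on none of the divisors $G_{ij'}$ with $j'\neq j$. So
$E\subset W^\circ$ by Step 1. By Bertini's theorem, a general $X$ meets
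every intersection of the $G_i$ transversally inside $W^\circ$. Hence the
divisors $G_i|_X$ are transverse along $E$.

Now let $D_i$ be a general member of the complete linear system of
$L_i|_X$. Since $E$ is projective, transversality along $E$ is an open
condition on $(D_1,\dots,D_k)$, and we have just seen that it can be
satisfied. By Fact \ref{bundle}, both $|L_i|$ and $|L_i-H|$ have no base
points outside the union of the $W_j$ with $i\in S_j$. So the $D_i$ are
also transverse on $X\setminus E$, by Bertini's theorem. Thus $(X,D)$ is a
pair and the $D_i$ are smooth.

\emph{Step 3: the angles.} By adjunction and \eqref{blockeq}, the class
$K_X+\Delta_\alpha$ is the restriction to $X$ of
\begin{equation}\label{total}
(x-n-2)H_0+\sum_j\bigl((x-|I_j|-1)\xi_j+\lambda_j(\alpha)h_j\bigr),
\qquad x=cd+M\sum\alpha_i .
\end{equation}
The coefficients of $H_0$ and of the $\xi_j$ are positive. If
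$\alpha\in P$, then \eqref{total} is ample on $W$ by Fact \ref{bundle}.
Conversely, \eqref{total} restricts to $\lambda_j(\alpha)h_j$ on a copy of
$\Sigma_j$ in $X$. So its ampleness on $X$ forces $\lambda_j(\alpha)>0$
for all $j$. Hence $\A(X,D)=P$.

\emph{Step 4: the remaining claims.} Take $\alpha=0$ in \eqref{total}. We
have $\lambda_j(0)\geq-n$ and $cd-|I_j|-2\geq n$. By Fact \ref{bundle},
$K_X-H|_X$ has no base points outside $E$, so $K_X$ is big.

Suppose that the types $(1,n-1)$ and $(1,n)$ do not appear. By Lemma
\ref{block} and Steps 1 and 2, the base locus of $L_i|_X$ has codimension
at least two. Its linear system defines a generically finite map, because
$(L_i-H)|_X$ has a nonzero section and $H|_X$ is free and big. As
$n\geq2$, the general member is irreducible by Bertini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The conditions are necessary by Proposition \ref{necessary}. Example
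\ref{exc} and Proposition \ref{realize} show that they are sufficient, and
the latter also gives the final assertions.
\end{proof}

The same inequalities give a version of both uniform ranges of \cite{DD}
at every vertex of the cube and in every direction.

\begin{corollary}\label{vertex}
Let $v\in\{0,1\}^k$ and $w\in[0,1]^k$. Suppose that
$(1-t)v+tw\in\A(X,D)$ for all small $t>0$. Then this holds for all
$t\in(0,\frac1{n+2})$, and for all $t\in(0,\frac1{n+1})$ unless
$X\cong\pp^n$.
\end{corollary}

\begin{proof}
Let $R$ be active. Then $\lambda_R(v)$ is a nonnegative integer. If it is
zero, then $\lambda_R(w)>0$, and $\lambda_R((1-t)v+tw)>0$ for all $t>0$.
Otherwise $\lambda_R((1-t)v+tw)\geq1-t-t\ell_R$, which is positive for
$t<\frac1{\ell_R+1}$. By Lemma \ref{ray} and \cite{CMSB} we have
$\ell_R\leq n+1$, with equality only for $X\cong\pp^n$. Now apply
Proposition \ref{criterion}.
\end{proof}

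\section{Positivity for a single cone angle}\label{Single}

In this section $k=1$. An inequality of type $(0,\ell)$ reads
$\alpha>\ell/m$, and one of type $(1,\ell)$ reads $1-\alpha>\ell/m$.

\begin{proof}[Proof of Theorem \ref{th2}]
We use Theorem \ref{th3}. A system (a) gives $p\leq n-1$ and $q\leq n$. A
system (b) gives $p\leq n$ and $q\leq2$. A system (c) gives $p\leq n+1$
and $q=0$. So (1) implies (2).

Conversely, write $a=p/m$ and $1-b=q/m'$. The interval $(a,b)$ is defined
by $m\alpha>p$ and $m'(1-\alpha)>q$. Omit an inequality if its right hand
side is zero, and double the second if $q=1$. The three cases of (2) then
become (a), (b) and (c), once we add the redundant inequality $m\alpha>2$
in the case $p=n$, $q=0$.
\end{proof}

\begin{question}
How short can a nonempty interval $\A(X,D)$ be?
\end{question}

The answer rests on an elementary estimate. Put
$f(\mu,\nu)=(\mu+1)(\mu\nu+\nu+1)$.

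\begin{lemma}\label{gap}
Let $\mu\geq\nu$, $m$ and $m'$ be positive integers with
$\frac\mu m+\frac\nu{m'}<1$. Then
\[
1-\frac\mu m-\frac\nu{m'}\geq\frac1{f(\mu,\nu)}.
\]
\end{lemma}

\begin{proof}
Write $m=\mu+u$ and $m'=\nu+w$ with $u,w\geq1$. The left hand side is
$e/(mm')$, where $e=uw-\mu\nu\geq1$. From $\nu(u-1)\leq\mu w(u-1)$ we get
$\mu w+\nu u\leq\mu uw+\nu$. Hence
\[
mm'\leq(\mu+1)(\nu+uw)=(\mu+1)(\mu\nu+\nu+e)\leq e\,f(\mu,\nu).\qedhere
\]
\end{proof}

\begin{example}\label{F7}
Let $X$ be the Hirzebruch surface $\mathbb F_7$, that is, the bundle of
Fact \ref{bundle} with $B=\pp^1$, $I=\{1\}$ and $e_1=7$. Let $D$ be the
disjoint union of the negative section and a smooth member of $|2\xi|$.
Then $K_X+\alpha D\equiv(3\alpha-2)\xi+(5-7\alpha)h$. So
$\A(X,D)=(\frac23,\frac57)$, which has length $\frac1{21}$.
\end{example}

\begin{proof}[Proof of Theorem \ref{th1}]
Conditions (1) and (3) are equivalent by Proposition \ref{criterion}, and
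(2) implies (1). Assume (1), and let $a,b,p,q$ be as in Theorem
\ref{th2}. If $p=0$ or $q=0$, then $b-a\geq\frac1{n+2}>\delta_n$.
Otherwise Theorem \ref{th2} and Lemma \ref{gap} give
\[
\frac1{b-a}\leq\max\{f(n,n-1),f(n,2)\}
=(n+1)\max\{n^2,\,2n+3\}=\frac1{\delta_n}.
\]
This proves (2). For $n=2$ the bound is attained in Example \ref{F7}. For
$n\geq3$, apply Proposition \ref{realize} to the system $n^2\alpha>n-1$,
$(n+1)(1-\alpha)>n$. We obtain a pair with $D$ smooth and
\[
\A(X,D)=\Bigl(\frac{n-1}{n^2},\frac1{n+1}\Bigr),
\]
an interval of length $\delta_n$.
\end{proof}

In these examples $D$ is disconnected. For irreducible $D$ the constant
improves slightly.

\begin{proposition}\label{irreducible}
Let $n\geq5$ and let $D$ be smooth and irreducible. If $\A(X,D)$ is
nonempty, its length is at least $\frac1{n(n-1)^2}$. This bound is
attained.
\end{proposition}

\begin{proof}
As above, we may assume that $\A(X,D)=(a,b)$ with $0<a<b<1$. There are
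active rays $R,R'$ with $\lambda_R(a)=\lambda_{R'}(b)=0$, and then
$D\cdot R>0>D\cdot R'$. Put $\ell=\ell_R$ and $\ell'=\ell_{R'}\leq n$. If
$\ell\geq n$, the proof of Proposition \ref{necessary} gives $\ell=n$ and
$\ell'\leq2$.

Suppose that $\ell'\geq n-1$. By Lemma \ref{ray} and Corollary
\ref{long}, there is a morphism $\psi$ from $D$ onto a variety of
dimension at most $n-\ell'$ which contracts only curves in $R'$. Let $F$
be a positive dimensional fiber of the contraction of $R$. Since
$D\cdot R>0$, we have $\dim(F\cap D)\geq\dim F-1\geq\ell-2$. As $\psi$ is
finite on $F\cap D$, we get $\ell+\ell'\leq n+2$.

Let $\mu=\max\{\ell,\ell'\}$ and $\nu=\min\{\ell,\ell'\}$. Since
$n-2\geq3$, we conclude that either $\mu=n$ and $\nu\leq2$, or
$\mu\leq n-1$ and $\nu\leq n-2$. For $n\geq5$ we have
$f(n,2)\leq f(n-1,n-2)=n(n-1)^2$, so Lemma \ref{gap} gives the bound. For
equality, apply Proposition \ref{realize} to $n\alpha>n-1$ and
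$(n-1)^2(1-\alpha)>n-2$.
\end{proof}

We also record the optimal form of \cite[Theorem 1.2]{DD}. The assumption
that $X$ is of general type is replaced by the bigness of $K_X+D$, which
is a necessary condition.

\begin{corollary}\label{large}
For any pair of dimension $n$, these conditions are equivalent.
\begin{enumerate}
\item $\A(X,D)$ contains $(0,\epsilon)$ for some $\epsilon>0$.
\item $\A(X,D)$ contains $(0,\frac1{n+1})$.
\item $K_X+D$ is big, $K_X$ is nef, and $D\cdot C>0$ for every curve $C$
with $K_X\cdot C=0$.
\end{enumerate}
The number $\frac1{n+1}$ cannot be increased.
\end{corollary}

\begin{proof}
The equivalence of (1) and (2) and the last claim are the case $a=0$ of
Theorem \ref{th2}. Clearly (1) implies (3). Assume (3). Each $\lambda_C$
is positive for small $\alpha>0$. By Proposition \ref{criterion}, $Q(X,D)$
then contains an interval $(0,\epsilon)$, on which every $\lambda_C$ is
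nonnegative. No $\lambda_C$ vanishes identically, so $K_X+\alpha D$ is
strictly nef on this interval. The same proposition now gives (1).
\end{proof}

\begin{remark}
As observed in \cite[Section 4]{DD}, abundance can take the place of the
base point free theorem in such arguments. A proof of log abundance has
been announced in \cite{OAI}. Granting it, the bigness of $K_X+D$ can be
dropped from Proposition \ref{criterion}, and from condition (3) of
Theorem \ref{th1} and of Corollary \ref{large}. None of our results
depends on \cite{OAI}.
\end{remark}

\section{Positivity for independent cone angles}\label{Independent}

In view of Theorem \ref{th1} and Corollary \ref{vertex}, one is led to
the following.

\begin{question}\label{qk}
Does every nonempty $\A(X,D)\subseteq(0,1)^k$ contain a cube whose side
depends only on $n$?
\end{question}

The answer is negative. Proposition \ref{realize} allows us to build
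Sylvester's sequence into the angles.

\begin{example}\label{sylvester}
Put $r=\lceil k/n\rceil$ and $g=k-r$. Denote the $k$ coordinates by
\[
z_1,\dots,z_r,\qquad 1-x_1,\dots,1-x_g .
\]
Split $\{1,\dots,g\}$ into sets $J_1,\dots,J_r$ with $|J_i|=n-1$ for
$i<r$ and $|J_r|\leq n-1$. Define $t_0=n+1$ and $t_j=t_{j-1}(t_{j-1}+1)$,
so that
\[
\sum_{j=1}^g\frac1{t_{j-1}+1}=\frac1{t_0}-\frac1{t_g},
\qquad t_g\geq(n+1)^{2^g}.
\]
Let $P\subset(0,1)^k$ be defined by
\[
z_1<\frac1{t_0},\qquad x_j>\frac1{t_{j-1}+1}\quad(1\leq j\leq g),\qquad
z_i>z_{i+1}+\sum_{j\in J_i}x_j\quad(1\leq i\leq r),
\]
where $z_{r+1}=0$. The first inequality is $(n+1)(1-z_1)>n$, of type
$(1,n)$. Those in the second group are $2(t_{j-1}+1)x_j>2$, of type
$(1,2)$. In the third group, the inequality with $i<r$ is
\[
(1-z_{i+1})+z_i+\sum_{j\in J_i}(1-x_j)>n,
\]
of type $(1,n)$. The one with $i=r$ has type $(0,|J_r|)$, and it is
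omitted if $J_r=\emptyset$. Hence this is a system (a), and $P=\A(X,D)$
for a pair of dimension $n$.

The set $P$ is nonempty. Indeed, for small $\epsilon>0$ take
$x_j=\frac1{t_{j-1}+1}+\epsilon$ and
$z_i=z_{i+1}+\sum_{j\in J_i}x_j+\epsilon$. On the other hand, adding the
inequalities shows that on $P$
\[
\frac1{t_0}-\frac1{t_g}<z_1<\frac1{t_0}.
\]
So $P$ contains no cube of side larger than $(n+1)^{-2^g}$.
\end{example}

\begin{remark}
By Proposition \ref{realize}, the same set $P$ occurs in dimension $n+2$
with all the $D_i$ irreducible. So from dimension four on, the doubly
exponential decay persists when $k$ counts the irreducible components of
$D$.
\end{remark}

For the lower bound, let $P\subseteq(0,1)^k$ be a nonempty set defined by
finitely many inequalities \eqref{ineq} with $\ell\leq n+1$. We write
$\theta_1,\dots,\theta_k$ for the coordinate functions. Each inequality
has the form $\lambda>0$, where $\lambda+\ell$ is a combination of the
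functions $\theta_i$ and $1-\theta_i$ with nonnegative integer
coefficients. This property is preserved by permutations of the
coordinates and by the reflections $\theta_i\mapsto1-\theta_i$. The
closure $\overline P$ is defined in $[0,1]^k$ by the inequalities
$\lambda\geq0$.

Choose $\alpha\in\overline P$ at which
$\Pi=\prod_i\min\{\theta_i,1-\theta_i\}$ is maximal. After reflections and
a permutation we may assume that
$\frac12\geq\alpha_1\geq\dots\geq\alpha_k>0$. Put
\[
M=2(n+1)(k+1),\qquad u_i=\alpha_i/M .
\]
The next lemma keeps $\alpha$ away from the boundary of the cube. As in
\cite{Hen} and \cite{LZ}, the idea is to move away from a good rational
approximation.

\begin{lemma}\label{deep}
We have $u_k\geq M^{-2^k}$ and $u_1\cdots u_k\geq M^{-2^{k+1}}$.
\end{lemma}

\begin{proof}
Put $U_j=M^{-2}u_1\cdots u_j$, so that $U_0=M^{-2}$. It suffices to show
that $u_{j+1}\geq U_j$ for $0\leq j<k$. Indeed, this gives
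$U_{j+1}\geq U_j^2$, hence $U_j\geq M^{-2^{j+1}}$, and both claims follow.

Suppose that $u_{j+1}<U_j$. By Minkowski's theorem on linear forms there
are integers $N,p_1,\dots,p_j$ with
\[
1\leq N\leq(u_1\cdots u_j)^{-1},\qquad
|N\alpha_i-p_i|<u_i\quad(i\leq j).
\]
For $j=0$ take $N=1$. Put
\[
\eta=\frac1{MN},\qquad
\beta=\Bigl(\frac{p_1}N,\dots,\frac{p_j}N,0,\dots,0\Bigr),\qquad
\gamma=2\alpha-\beta .
\]
For $i\leq j$ we have
$|\gamma_i-\alpha_i|=|\beta_i-\alpha_i|<\eta\alpha_i$. For $i>j$ we have
$\alpha_i<MU_j\leq\eta$ and $\gamma_i=2\alpha_i<\frac12$. In particular
$\gamma\in(0,1)^k$.

We claim that $x(\gamma)\geq(1-2\eta)x(\beta)$ whenever $x$ is $\theta_i$
or $1-\theta_i$. For $i\leq j$ this follows from
$x(\gamma)\geq(1-\eta)x(\alpha)$ and $x(\beta)\leq(1+\eta)x(\alpha)$. For
$i>j$ it follows from $\beta_i=0$ and $0<\gamma_i<2\eta$.

Let $\lambda>0$ be one of the defining inequalities of $P$. If
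$\lambda(\beta)\leq0$, then
$\lambda(\gamma)=2\lambda(\alpha)-\lambda(\beta)\geq0$. If
$\lambda(\beta)>0$, then $\lambda(\beta)\geq\frac1N$. Since
$M\geq2(\ell+1)$, the claim then gives
\[
\lambda(\gamma)+\ell\geq\Bigl(1-\frac2{MN}\Bigr)\Bigl(\ell+\frac1N\Bigr)
\geq\ell .
\]
Therefore $\gamma\in\overline P$. But
\[
\Pi(\gamma)\geq2^{k-j}(1-\eta)^j\,\Pi(\alpha)
\geq2\Bigl(1-\frac kM\Bigr)\Pi(\alpha)>\Pi(\alpha),
\]
which contradicts the choice of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Part (2) is Example \ref{sylvester}. For part (1), Theorem \ref{th3}
allows us to apply the discussion above to $P=\A(X,D)$.

Choose integers $N_i$ with $1/\alpha_i<N_i\leq2/\alpha_i$. Let
$P'\subseteq P$ be obtained by adding the inequalities $N_i\theta_i>1$ and
$N_i(1-\theta_i)>1$. The point $\alpha\in\overline P$ satisfies them, so
$P'$ is nonempty. The new inequalities imply that $\theta_i$ and
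$1-\theta_i$ exceed $\alpha_i/2$. Hence they imply every inequality
\eqref{ineq} with $\ell\leq n+1$ in which some $m_i$ is larger than
\[
b_i=\frac{2(n+1)}{\alpha_i}=\frac1{(k+1)u_i}.
\]
Discard the inequalities of this kind. Then $P'$ is defined in $\rr^k$ by
finitely many inequalities $\mu>0$, where $\mu$ is affine with integer
coefficients, and the coefficient of $\theta_i$ has absolute value at most
$b_i$.

Let $\|\mu\|$ be the sum of the absolute values of the linear coefficients
of $\mu$. The cube with center $y$ and side $2\rho>0$ lies in $P'$ if and
only if $\mu(y)\geq\rho\|\mu\|$ for all $\mu$. Together with $\rho\geq0$,
these conditions define a compact polytope in $\rr^{k+1}$. The maximum of
$\rho$ on it is positive and is attained at a vertex. That vertex solves
$k+1$ independent equations $\mu(y)=\rho\|\mu\|$ with integer
coefficients. The determinant of this system has absolute value at most
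\[
(k+1)!\,b_1\cdots b_k\,(b_1+\dots+b_k)
\leq\frac1{u_1\cdots u_k}\cdot\frac1{u_k}\leq M^{3\cdot2^k},
\]
where we used $(k+1)!\leq(k+1)^k$ and Lemma \ref{deep}. By Cramer's rule
the maximal $\rho$ is at least $M^{-3\cdot2^k}$.
\end{proof}

\end{document}
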